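\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\BG}{\mathbb G}
\newcommand{\BK}{\mathbb K}
\newcommand{\BP}{\mathbb P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hskip 2mm}
\newcommand{\fact}[1]{\smallskip\noindent\textbf{#1}-\hskip 1mm}
\newcommand{\topic}[2]{\medskip\noindent\textbf{#1.}\hskip 2mm\emph{#2}\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1: #2.}\ }

\begin{document}
\title[Boundary trace of signed solutions]{Boundary trace of signed solutions
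of semilinear elliptic equations in Lipschitz domains: the sharp uniqueness
class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the boundary trace theory for $-\Delta u+g(u)=0$ extends
beyond positive solutions. The domain $\Om$ is Lipschitz and $g$ is of power
type, for instance $g(u)=|u|^{q-1}u$ with any $q>1$. In the class
$u\ge-M(\operatorname{dist}(x,\bd))$, the weak boundary trace determines the
solution if and only if $\int_0^1g(M(t))\,t\,dt<\infty$. When the integral
diverges, every measure is the trace of infinitely many solutions. For the
power nonlinearity in a ball, every distribution is the boundary value of a
dense set of solutions, and uniqueness stops exactly at the Besov space
$B^{-2/q}_{q,q}$. In the supercritical case uniqueness already fails for
solutions whose integral means grow arbitrarily slowly.
\end{abstract}

\maketitle
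\tableofcontents

\section{Introduction}
This paper deals with solutions, of arbitrary sign, of the equation
\begin{equation}\label{eq}
-\Delta u+g(u)=0\quad\text{in }\Om,
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain. The function
$g\in C^1(\R)$ is odd and positive on $(0,\infty)$, and for some
$1<q_1\le q_2$,
\begin{equation}\label{G}
q_1g(s)\le sg'(s)\le q_2g(s)\qquad\forall s>0.
\end{equation}
The main example is $g(u)=|u|^{q-1}u$, $q>1$. A solution is a function in
$C^2(\Om)$ that satisfies \eqref{eq}; nothing is assumed at the boundary.

We fix $x_0\in\Om$ and put $\delta(x)=\operatorname{dist}(x,\bd)$. We denote by
$G$ the Green function, by $\omega$ the harmonic measure at $x_0$, by $K$ the
Martin kernel normalized at $x_0$, and by $\BG$, $\BK$ the corresponding
integral operators. We put $\rho=G(x_0,\cdot)$; near $\bd$ this weight is
comparable to the first eigenfunction. The Dirac mass at $y$ is $\delta_y$.

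For power nonlinearities in smooth domains the theory of positive solutions is
complete. Gmira and V\'eron \cite{GV} showed that the Dirichlet problem with
data $\delta_y$ has no solution if $q\ge q_c:=(N+1)/(N-1)$. Solvability and
removability are governed by the Bessel capacity $C_{2/q,q'}$, by the work of
Le Gall \cite{LG}, Dynkin and Kuznetsov \cite{DK} and Marcus and V\'eron
\cite{MV1}. Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma} proved that
every positive solution is determined by a boundary trace. In Lipschitz domains,
Marcus and V\'eron \cite{MV} defined the trace by means of harmonic measure and
solved the subcritical problem, and Ancona and Marcus \cite{AM} characterized
the moderate solutions.

These theories require either $u\ge0$ or $g(u)\in L^1_\rho(\Om)$. Outside these
two classes, the results known to us concern isolated singularities
\cite{CMV,GV} and removable sets \cite{MV1}. However, signed solutions satisfy
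the comparison principle and the Keller--Osserman estimate, and in a smooth
domain a harmonic function of polynomial growth is determined by its
distributional boundary value. One might therefore expect that a signed solution
is determined by its boundary value, whenever it has one. We show that this is
false for every $g$ as above, and we find the exact point at which the theory
breaks down. The results are as follows.

\topic{A}{The weak boundary trace.}
For $0<t<\delta(x_0)$ let $\Om_t=\{x\in\Om:\delta(x)>t\}$. This open set
satisfies an exterior ball condition. Let $\BG_t$ be its Green operator,
$\omega_t$ its harmonic measure at $x_0$, and $\BP_t[u]$ the harmonic function
in $\Om_t$ that equals $u$ on $\bd_t$. For a solution $u$,
\begin{equation}\label{Pt}
\BP_t[u]=u+\BG_t[g(u)]\quad\text{in }\Om_t.
\end{equation}

\begin{definition}
Let $h$ be harmonic in $\Om$. A solution $u$ has the \emph{weak trace} $h$ if
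$\BP_t[u]\to h$ locally uniformly in $\Om$ as $t\to0$. If $h=\BK[\mu]$ we also
say that the weak trace is the measure $\mu$.
\end{definition}

In \cite{MV}, a solution with boundary data $\mu$ is defined by the conditions
$g(u)\in L^1_\rho(\Om)$ and $u+\BG[g(u)]=\BK[\mu]$. By \eqref{Pt}, such a
solution has the weak trace $\mu$. In a ball, a solution whose restrictions to
concentric spheres converge to a distribution $f$ has as its weak trace the
Poisson integral of $f$.

\topic{B}{The sharp uniqueness class.}
Let $M:(0,\infty)\to[1,\infty)$ be nonincreasing, with
$\sup_tM(t)/M(2t)<\infty$, and put
\[
I(M)=\int_0^1g(M(t))\,t\,dt.
\]

\begin{theorem}\label{t:main}
{\rm(i)} If $I(M)<\infty$, two solutions which are bounded below by
$-M(\delta)$ and have the same weak trace coincide.

{\rm(ii)} Assume that $I(M)=\infty$. Let $h$ be any harmonic function in $\Om$,
let $v\in C(\overline\Om)$ be any solution and let $\ve>0$. Then there exists a
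solution $u$ with weak trace $h$ such that
\[
|u-v|\le\ve M(\delta)\quad\text{in }\Om.
\]
\end{theorem}

Thus, if $I(M)=\infty$, every measure is the weak trace of infinitely many
solutions with $|u|\le M(\delta)$. This includes the zero measure, and Dirac
masses in the supercritical case. For the power nonlinearity the borderline
growth is $\delta^{-2/q}$. It lies below the Keller--Osserman rate
$\delta^{-2/(q-1)}$, and it depends neither on the dimension nor on the shape of
the boundary.

\topic{C}{Distributions as boundary data.}
Let $\Om=B$ be the unit ball and let $\BP[f]$ be the Poisson integral of a
distribution $f$ on $S^{N-1}$. For $s>0$ and $1\le p,k\le\infty$ we use on the
Besov space $B^{-s}_{p,k}(S^{N-1})$ the norm
\[
\|f\|_{s,p,k}=\Big\|\,t^s\,\|\BP[f]((1-t)\,\cdot)\|_{L^p(S^{N-1})}
\Big\|_{L^k((0,1),dt/t)}.
\]
Let $\mathcal U$ be the set of all solutions in $B$, with the topology of
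locally uniform convergence. By the Keller--Osserman estimate it is compact.

\begin{theorem}\label{t:ball}
Let $g(u)=|u|^{q-1}u$, $q>1$.

{\rm(i)} For every distribution $f$ on $S^{N-1}$, the solutions such that
$u(r\,\cdot)\to f$ in $\mathcal D'(S^{N-1})$ as $r\to1$ are dense in
$\mathcal U$.

{\rm(ii)} Let $p\ge q$. If $s<2/q$, or if $s=2/q$ and $k\le q$, then for every
$f$ there is at most one solution such that $u(r\,\cdot)$ is bounded in
$B^{-s}_{p,k}$ and tends to $f$ in $\mathcal D'$. For all other $s$ and $k$, the
solutions such that $\|u(r\,\cdot)\|_{s,p,k}\to0$ are dense in $\mathcal U$.

{\rm(iii)} For all $u$ in a dense $G_\delta$ subset of $\mathcal U$, every
harmonic function in $B$ is a cluster point of $\BP_t[u]$ as $t\to0$.
\end{theorem}

The space $B^{-2/q}_{q,q}$ consists of the data whose Poisson integral lies in
$L^q_\rho$; see Marcus and V\'eron \cite{MV1,MV2}. By (ii), for $p\ge q$,
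uniqueness holds in $B^{-s}_{p,k}$ exactly when this space embeds in
$B^{-2/q}_{q,q}$.

\topic{D}{The supercritical case.}
In \cite{MV} a measure $\mu$ is attained in the sense that
\begin{equation}\label{dyn}
\lim_{t\to0}\int_{\bd_t}Zu\,d\omega_t=\int_{\bd}Z\,d\mu
\end{equation}
for every $Z\in C(\overline\Om)$, and likewise along other exhaustions. This
forces the means $\int|u|\,d\omega_t$ to be bounded. We show that in the
supercritical case this boundedness cannot be relaxed at all.

A measure $\sigma$ on $\bd$ is \emph{admissible} if
$g(\BK[|\sigma|])\in L^1_\rho(\Om)$. It is then the boundary data of a unique
solution $u_\sigma$ \cite[Theorem 1.2]{MV}. A point $y\in\bd$ is
\emph{removable} if zero is the only nonnegative solution in
$C(\overline\Om\setminus\{y\})$ that vanishes on $\bd\setminus\{y\}$.

\begin{theorem}\label{t:super}
Let $\sigma\ge0$ be admissible, with support $F$, and assume that the removable
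points of $F$ are dense in $F$. Let $v=u_{f\sigma}$, where $f$ is a bounded Borel
function. Let $\CZ$ be a compact subset of $C(\overline\Om)$, let $\ve>0$, and
let $\Lambda(t)\ge1$ tend to $\infty$ as $t\to0$.

Then, for every finite signed measure $\mu$ on $F$, there exists a solution
$u\in C(\overline\Om\setminus F)$, vanishing on $\bd\setminus F$, such that
\eqref{dyn} holds for all $Z\in\CZ$ and
\[
\int_{\bd_t}|u-v|\,d\omega_t\le\ve\Lambda(t)\qquad\forall t\in(0,\delta(x_0)).
\]
\end{theorem}

One can choose $\CZ$ so that \eqref{dyn} holds for all H\"older continuous $Z$.
If $g(u)=|u|^{q-1}u$ and $q>q_c$, every point with a tangent plane is removable
\cite[Theorem 1.13]{MV}. In that case the theorem applies in every Lipschitz
domain, with $\sigma=\omega$ and $F=\bd$.

\begin{corollary}\label{c:sets}
Let $\Om$ be of class $C^2$, $g(u)=|u|^{q-1}u$ with $q\ge q_c$, and let
$F\subset\bd$ be compact. The following are equivalent.

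{\rm(a)} $C_{2/q,q'}(F)>0$.

{\rm(b)} There is a nonzero solution in $C(\overline\Om\setminus F)$ that
vanishes on $\bd\setminus F$ and satisfies \eqref{dyn}, with $\mu=0$, for all
H\"older continuous $Z$.
\end{corollary}

We do not obtain a classification of signed solutions. The theorems show that
none can be based on a trace which reduces to the weak limit whenever that limit
exists.

\topic{E}{The method and related work.}
A harmonic function $H$ of amplitude $A$, oscillating in a boundary layer of
width $r$, is negligible in the interior. But $g(H)$ can have a prescribed mean,
and it then acts like a boundary datum of size $r^2g(A)$. So any boundary datum
can be exchanged for oscillations at small scales, with almost no change of the
solution in the interior. These oscillations are then exchanged for finer ones,
and so on. The total amount that can be exchanged under the constraint
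$|H|\le M(\delta)$ is measured by $I(M)$.

The use of oscillating boundary data to shift the mean of a solution goes back
to Wolff's work on $p$-harmonic functions \cite{Wo}. Infinite cascades from high
to low frequencies were used to prove nonuniqueness by Christ \cite{Ch} and by
Coiculescu and Palasek \cite{CP}. For the cubic heat equation, Chevyrev, Oh and
Wang \cite{COW} proved norm inflation at regularity $-2/3$, which is the analogue
of our exponent $-2/q$. The single step in the proof of Theorem~\ref{t:super}
is the known disappearance of concentrating data, observed by Brezis (see
\cite{BMP}) and developed by Marcus and Ponce \cite{MP} and by Bhakta and Marcus
\cite{BM}. The uniqueness arguments of Section~\ref{s:uniq} are of a standard
kind. What is new here is the construction of solutions, in Lipschitz domains
and down to the exact threshold.

\section{Preliminaries}

\subsection{Classical facts}
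Let $\CH$ be the space of functions harmonic in $\Om$ and continuous in
$\overline\Om$, and let $\BP[f]\in\CH$ be the extension of $f\in C(\bd)$. Put
$\omega(y,r)=\omega(\bd\cap B_r(y))$. Unless stated otherwise, $c$ and $C$ denote
positive constants depending only on $\Om,x_0,g$ and $M$. There exist
$r_0\in(0,\delta(x_0))$, $c_0,\alpha\in(0,1)$ and $d>0$ such that A.1--A.3 hold.
For A.2 and A.3 see \cite{JK,Ke}.

\fact{A.1} For every $y\in\bd$ there is a unit vector $e_y$ such that
\[
|x-y+se_y|\ge c_0(|x-y|+s)\qquad\forall x\in\overline\Om,\ 0<s\le r_0.
\]
If $x\in\Om$ and $\delta(x)\le t$, then
$|B_{2t}(x)\setminus\Om|\ge c_0|B_{2t}(x)|$.

\fact{A.2} (Carleson estimate, comparison of $G$ with $\omega$, doubling.) For
$y\in\bd$, $0<r\le r_0$ and $\lambda\ge1$,
\[
cr^2\omega(y,r)\le\int_{\Om\cap B_r(y)}\rho\,dx\le Cr^2\omega(y,r),\qquad
\omega(y,\lambda r)\le C\lambda^d\omega(y,r).
\]

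\fact{A.3} (Boundary Harnack principle.) Put $K(x,z)=G(x,z)/\rho(z)$ for
$z\in\Om$. If $0<R\le r_0$, $\delta(x)\ge R$, $y\in\bd$ and
$z\in\overline\Om\cap B_{c_0R}(y)$, then
\[
|K(x,z)-K(x,y)|\le C\,(|z-y|/R)^\alpha K(x,y).
\]
Moreover $\BP[f]=\BK[f\omega]$.

\fact{A.4} Every harmonic function in $\Om$ is a locally uniform limit of
functions in $\CH$. Indeed, if a measure with compact support in $\Om$
annihilates $\CH$, its Newtonian potential vanishes outside $\overline\Om$, and
by analyticity also near $\bd$. The measure is then the Laplacian of a function
with compact support in $\Om$, so it annihilates all harmonic functions. The
claim follows from the Hahn--Banach theorem.

\fact{A.5} Equation \eqref{eq} has a unique solution in $C(\overline\Om)$ with
given continuous boundary values. Between a continuous nonnegative subsolution
and a harmonic majorant of it there lies a solution. By Kato's inequality
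$\Delta|w|\ge\sgn(w)\Delta w$, any two solutions satisfy
$\Delta|u-v|\ge|g(u)-g(v)|$. For the same reason, if
$\tilde u\in C(\overline\Om)$, if $R=g(\tilde u)-\Delta\tilde u$ is bounded, and
if $u$ is the solution with the boundary values of $\tilde u$, then
\begin{equation}\label{stab}
|u-\tilde u|\le\BG[|R|].
\end{equation}

\fact{A.6} By \eqref{G}, for $s>0$ and $0\le\vartheta\le1$,
\begin{gather}
\vartheta^{q_2}g(s)\le g(\vartheta s)\le\vartheta^{q_1}g(s),\label{g1}\\
|g(a)-g(b)|\le q_2|a-b|\,g(s)/s\qquad\text{if }|a|,|b|\le s.\label{g2}
\end{gather}
In particular $g(s)/s$ is increasing. It follows that, for all real $a,b$ and
every $\beta>0$,
\begin{gather}
|g(a+b)-g(a)|\le\beta g(|a|)+C_\beta\,g(|b|),\label{g3}\\
|g(a)-g(b)|\ge c\,g(|a-b|).\label{g4}
\end{gather}

\subsection{Potentials of boundary layers}
We decrease $\alpha$ if necessary.

\begin{lemma}\label{l:layer}
For every $r>0$,
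\[
\BG[\chi_{\{\delta<r\}}]\le Cr^2\min(1,\delta/r)^\alpha\quad\text{in }\Om.
\]
\end{lemma}

\begin{proof}
Let $w$ be this potential, extended by zero. It is continuous and nonnegative,
so $\Delta w\ge-1$ in $\R^N$. Put $S(t)=\sup\{w(x):\delta(x)\le t\}$. The mean
value inequality on the balls $B_{2t}(x)$ and A.1 give
\[
S(t)\le(1-c_0)S(3t)+Ct^2.
\]
Since $w$ is harmonic in $\{\delta>r\}$, we have $S(r)=S(3r)=\sup w$. Hence
$\sup w\le Cr^2$. Iterating the inequality, we obtain
$S(3^{-j}r)\le Cr^23^{-j\alpha}$.
\end{proof}

By dyadic decomposition, for every Borel function $\psi\ge0$,
\begin{gather}
\BG[\psi(\delta/r)]\le Cr^2\sum_{i\in\mathbb Z}4^i\sup_{[2^{i-1},2^i)}\psi,
\label{dy1}\\
\BG[(1+\delta/r)^{-4}]\le Cr^2\min(1,\delta/r)^\alpha.\label{dy2}
\end{gather}

\section{Uniqueness}\label{s:uniq}

\begin{proposition}\label{p:uniq}
Let $u$ be a solution with weak trace $h$ such that $g(u^-)\in L^1_\rho(\Om)$.
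Then $g(u)\in L^1_\rho(\Om)$ and $u+\BG[g(u)]=h$. Given $h$, there is at most one
such solution.
\end{proposition}

\begin{proof}
By \eqref{Pt},
\[
\BG_t[g(u^+)](x_0)\le\BP_t[u](x_0)-u(x_0)+\BG[g(u^-)](x_0).
\]
The right side is bounded as $t\to0$, and the Green functions of $\Om_t$
increase to $G$. So $g(u)\in L^1_\rho(\Om)$, and we may let $t\to0$ in
\eqref{Pt}. If $v$ is another such solution, the subharmonic function $|u-v|$ is
dominated by the potential $\BG[|g(u)-g(v)|]$. Therefore it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
By \eqref{dy1} with $r=1$, the condition $I(M)<\infty$ implies that
$g(M(\delta))\in L^1_\rho(\Om)$. Hence Proposition~\ref{p:uniq} applies.
\end{proof}

The next estimate gives integrability from information on the boundary values
alone.

\begin{lemma}\label{l:apriori}
Every solution satisfies
$\BG_t[g(|u|)]\le2\,\BG_t\big[g(|\BP_t[u]|)\big]$ in $\Om_t$.
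\end{lemma}

\begin{proof}
Put $h=\BP_t[u]$. By Kato's inequality and the monotonicity of $g$,
\[
\Delta|u-h|\ge\sgn(u-h)\,g(u)\ge|g(u)-g(h)|-|g(h)|\ge g(|u|)-2g(|h|).
\]
As $u=h$ on $\bd_t$, it follows that
$0\le|u-h|\le\BG_t[2g(|h|)-g(|u|)]$.
\end{proof}

\section{Oscillating boundary layers}
Choose $\nu>0$ such that $M(t)\le C(t'/t)^\nu M(t')$ whenever $t\le t'$. Fix an
integer $m$ with
\begin{equation}\label{m}
m(q_1-1)>d+2,\qquad m\ge d+3,\qquad m\ge N+\nu+4,
\end{equation}
and put $E(t)=(1+t)^{N-m}$. We first construct, at each boundary point and each
small scale, a rapidly decaying harmonic function whose net absorption does not
cancel.

\begin{lemma}\label{l:profile}
There exists $\ell_0>0$ with the following property. If $y\in\bd$, $A>0$,
$0<\ell\le\ell_0$ and $\ell\le R\le r_0$, then there is $\Gamma\in\CH$ such that
\[
|\Gamma(x)|\le C\Big(1+\frac{|x-y|}{\ell}\Big)^{-m},\qquad
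\Big|\int_{\Om\cap B_R(y)}g(A\Gamma)\rho\,dx\Big|
\ge c\,g(A)\,\ell^2\omega(y,\ell).
\]
\end{lemma}

\begin{proof}
Put $e=e_y$. Let $D$ be the derivative of order $m-N+2$, in the direction $e$, of
the fundamental solution, normalized by $D(e)=1$. It is harmonic in
$\R^N\setminus\{0\}$ and homogeneous of degree $-m$. There is $s_0\in(0,1)$,
depending only on $m$ and $N$, such that $D\ge1/2$ in $\overline B_{s_0}(e)$.
For $1/s_0\le\tau\le r_0/\ell$ put
\[
\xi=(x-y)/\ell,\qquad D_\tau(x)=D(\xi+\tau e).
\]
By A.1, $D_\tau\in\CH$ and
\[
|D_\tau|\le C(|\xi|+\tau)^{-m}\ \text{ in }\overline\Om,\qquad
D_\tau\ge\tfrac12\tau^{-m}\ \text{ if }|\xi|\le s_0\tau.
\]
Let $\Gamma_\pm=D_{1/s_0}\pm D_\tau$ and $J=g(A\Gamma_+)-g(A\Gamma_-)$.

If $|\xi|\le s_0\tau$ then $J\ge0$, because $g$ is increasing. If $|\xi|\le1$,
put $a=AD_{1/s_0}\ge cA$ and $b=AD_\tau>0$. Since $g(s)/s$ is increasing,
\[
J\ge g(a+b)-g(a)\ge b\,g(a)/a\ge c\,\tau^{-m}g(A).
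\]
If $|\xi|>s_0\tau$ then $|J|\le Cg(A)|\xi|^{-mq_1}$ by \eqref{g1}. Using A.2 on
$B_\ell(y)$ and on dyadic annuli, we obtain
\[
\int_{\Om\cap B_R(y)}J\rho\,dx\ge
\big(c\,\tau^{-m}-C\tau^{d+2-mq_1}\big)\,g(A)\,\ell^2\omega(y,\ell),
\]
with $c$ and $C$ independent of $\tau$. By \eqref{m} we can fix $\tau$ so large
that the bracket is positive. We then put $\ell_0=r_0/\tau$. At least one of
$\Gamma_+$, $\Gamma_-$ has the required properties.
\end{proof}

Next we place these functions along the boundary. The potential of the
resulting absorption reproduces a given harmonic function in the interior, and it
is small very near the boundary.

\begin{lemma}\label{l:one}
For every $\eta\in(0,1)$ there exists $L\ge2$ with the following property. Let
$0<r\le r_0/L$, $A>0$, $b=r^2g(A)$, and let $p\in\CH$ with $|p|\le1$. Then there
is $H\in\CH$ such that
\begin{equation}\label{Hb}
|H|\le LA\,E(\delta/r),
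\end{equation}
and such that $W=b^{-1}\BG[g(H)]$ satisfies
\begin{equation}\label{W}
|W|\le L\ \text{ in }\Om,\quad |W|\le\eta\ \text{ if }\delta\le r/L,\quad
|W-p|\le\eta\ \text{ if }\delta\ge Lr.
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{Construction}
We assume $L\ge r_0/\ell_0$. Let $\{y_i\}$ be a maximal $r$-separated subset of
$\bd$. Let $\{Q_i\}$ be a Borel partition of $\bd$ with
$\bd\cap B_{r/2}(y_i)\subset Q_i\subset B_r(y_i)$. The sets
$V_i=\Om\cap B_{r/2}(y_i)$ are disjoint.

Let $\kappa\in(0,1/2)$, to be chosen below, and define $A'$ by
\[
g(A')=C_1\kappa^{-d-2}g(A),
\]
where $C_1\ge1$ is a large constant. By \eqref{g1}, $A'\le C_\kappa A$. Let
$\Gamma_i$ be given by Lemma~\ref{l:profile} for the point $y_i$, the amplitude
$A'$, $\ell=\kappa r$ and $R=r/2$. By A.2 we have
$\omega(Q_i)\le C\kappa^{-d}\omega(y_i,\ell)$. So we can fix $C_1$, independently
of $\kappa$, such that
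\[
\Big|\int_{V_i}g(A'\Gamma_i)\rho\,dx\Big|\ge b\,\omega(Q_i).
\]
Since $g$ is odd and continuous, there are $a_i\in[-A',A']$ with
\begin{equation}\label{ai}
\int_{V_i}g(a_i\Gamma_i)\rho\,dx=b\int_{Q_i}p\,d\omega.
\end{equation}
Put $H=\sum_ia_i\Gamma_i$ and $H^0=\sum_ia_i\Gamma_i\chi_{V_i}$.

\step{2}{Interaction of the terms}
Clearly $|H^0|\le CA'E(\delta/r)$. If $x\notin V_i$ then
$|x-y_i|\ge\max(r/2,\delta(x))$, and a ball of radius $2^jr$ contains at most
$C2^{jN}$ of the points $y_i$. Hence
\[
|H-H^0|(x)\le CA'\sum_{i:\,x\notin V_i}\Big(\frac{\kappa r}{|x-y_i|}\Big)^m
\le C\kappa^mA'E(\delta(x)/r).
\]
By \eqref{g1} and \eqref{g2},
\[
|g(H)-g(H^0)|\le C\kappa^mg(A')E(\delta/r)
\le C\kappa^{m-d-2}\,b\,r^{-2}E(\delta/r).
\]
In view of \eqref{dy2} and \eqref{m}, we can fix $\kappa=\kappa(\eta)$ such that
\begin{equation}\label{HH0}
\BG[|g(H)-g(H^0)|]\le\eta b/2.
\end{equation}
Now $|H|\le C_\eta AE(\delta/r)$, and \eqref{dy2} gives
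$|W|\le C_\eta\min(1,\delta/r)^\alpha$. For large $L$, this proves \eqref{Hb}
and the first two inequalities in \eqref{W}.

\step{3}{The potential in the interior}
Let $\delta(x)\ge Lr$. By \eqref{ai},
\begin{align*}
\BG[g(H^0)](x)-b\,p(x)={}&\sum_i\int_{V_i}\big(K(x,z)-K(x,y_i)\big)
g(H^0)\rho\,dz\\
&-b\sum_i\int_{Q_i}\big(K(x,z)-K(x,y_i)\big)p(z)\,d\omega(z).
\end{align*}
By A.3 with $R=Lr$, for large $L$ each difference of kernels is at most
$CL^{-\alpha}K(x,y_i)$ in absolute value, and $K(x,y_i)\le2K(x,\cdot)$ on $Q_i$.
By A.2, $\int_{V_i}|g(H^0)|\rho\,dz\le C_\eta b\,\omega(Q_i)$. Since
$\int K(x,\cdot)\,d\omega=1$,
\[
|\BG[g(H^0)](x)-b\,p(x)|\le C_\eta L^{-\alpha}b\sum_iK(x,y_i)\,\omega(Q_i)
\le2C_\eta L^{-\alpha}b.
\]
For large $L$, this and \eqref{HH0} give the last inequality in \eqref{W}.
\end{proof}

\section{Solutions with prescribed trace}
In this section we assume that $I(M)=\infty$.

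\subsection{Changing the boundary data}
The next proposition adds a given $p\in\CH$ to the boundary values of a solution,
together with a term $H$ that is small relative to $M(\delta)$. The added datum
is absorbed gradually in a thin layer. At distance $t$ from the boundary a
fraction $\theta(t)$ of it remains, and this fraction is the same at all points.

\begin{proposition}\label{p:step}
Let $v\in C(\overline\Om)$ be a solution, $p\in\CH$ and $\ve,T>0$. Then there
exist a solution $v'\in C(\overline\Om)$, a function $H\in\CH$ and a function
$\theta:[0,\infty)\to[0,1]$, with $\theta(0)=1$ and $\theta=0$ on $[T,\infty)$,
such that
\[
|H|\le\ve M(\delta)\ \text{ in }\Om,\qquad
|v'-v-H-\theta(\delta)p|\le\ve\ \text{ in }\overline\Om.
\]
\end{proposition}

\begin{proof}
We may assume that $P=\sup|p|>0$ and $T\le r_0$, and we are free to decrease $T$.
Let $\eta\in(0,1)$ and let $L$ be given by Lemma~\ref{l:one}. Let $\lambda\ge L$
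and $0<\zeta\le\eta/(L+1)$. In this proof $C$ may depend on $v$ and $P$, and
$C_\eta$ also on $\eta$. Neither depends on $\lambda$, $\zeta$, $T$ or the number
of layers.

\step{1}{Choice of the scales}
There exist finitely many scales $r_1>r_2>\cdots$ and numbers $b_j>0$ such that
\begin{gather}
\lambda r_1\le T,\qquad r_{j+1}\le\lambda^{-2}r_j,\qquad
M(r_{j+1})\ge2M(r_j),\label{sc1}\\
\sum_jb_j=P,\qquad b_j\le\min\{\zeta,\ r_j^2g(\zeta M(r_j))\}.\label{sc2}
\end{gather}
Indeed, $\sum_{i\ge0}4^{-i}g(M(2^{-i}))=\infty$; in particular $M$ is unbounded.
From each nonempty set $\{2^{-i}:\ i\ge0,\ 2^l\le M(2^{-i})<2^{l+1}\}$ keep only
the largest element. By \eqref{g1}, the remaining numbers $s_1>s_2>\cdots$
satisfy
\[
\sum_ns_n^2g(M(s_n))=\infty,\qquad s_{n+1}\le s_n/2,\qquad
M(s_{n+2})\ge2M(s_n).
\]
Take an integer $n_0$ with $2^{n_0}\ge\lambda^2$. The series diverges along some
residue class modulo $n_0$. By \eqref{g1}, so does the series
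$\sum\min\{\zeta,s_n^2g(\zeta M(s_n))\}$. A sufficiently long and sufficiently
late block of this class gives \eqref{sc1} and \eqref{sc2}.

\step{2}{The approximate solution}
Define $A_j$ by $r_j^2g(A_j)=b_j$, so that $A_j\le\zeta M(r_j)$. Let $H_j$ and
$W_j$ be given by Lemma~\ref{l:one} for $r_j$, $A_j$ and $p/P$. Put
\[
H=\sum_jH_j,\qquad \varphi=p-\sum_jb_jW_j,\qquad \tilde v=v+H+\varphi.
\]
Then $\tilde v\in C(\overline\Om)$ and $\Delta\tilde v=g(v)+\sum_jg(H_j)$.

By \eqref{sc1}, $\sum_{r_j\ge\delta}M(r_j)\le2M(\delta)$. If $r_j<\delta$, then
$M(r_j)E(\delta/r_j)\le CM(\delta)\,r_j/\delta$ by \eqref{m}. Therefore
\begin{equation}\label{HM}
|H|\le L\zeta\sum_jM(r_j)E(\delta/r_j)\le CL\zeta\,M(\delta).
\end{equation}

Put $\theta(t)=P^{-1}\sum_{r_j>t}b_j$. Then $\theta(0)=1$, $\theta=0$ on
$[r_1,\infty)$, and
\[
\varphi-\theta(\delta)p=\sum_jb_j\big(\chi_{\{r_j\le\delta\}}\,p/P-W_j\big).
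\]
The shells $S_j=\{r_j/\lambda<\delta<\lambda r_j\}$ are disjoint and lie in
$S=\{\delta<T\}$. By \eqref{W}, the $j$-th bracket is bounded by $\eta$ outside
$S_j$ and by $L+1$ in $S_j$. Hence
\begin{equation}\label{phi}
|\varphi-\theta(\delta)p|\le P\eta+(L+1)\zeta\le(P+1)\eta
\quad\text{in }\overline\Om.
\end{equation}
In particular $|\varphi|\le C$ in $\Om$ and $|\varphi|\le C\eta$ in
$\Om\setminus S$.

\step{3}{Separation of the layers}
By \eqref{Hb} and \eqref{g1},
\begin{equation}\label{gHj}
g(|H_j|)\le C_\eta b_jr_j^{-2}E(\delta/r_j),\qquad\text{so that}\quad
\BG[g(|H_j|)]\le C_\eta b_j.
\end{equation}
Put $Y_j=H_j\chi_{\Om\setminus S_j}$, $Y=\sum_jY_j$ and
$\langle t\rangle=\max(t,1/t)$. The scales are lacunary, so
$\sum_j\langle\delta/r_j\rangle^{-1/q_2}\le C$. Consequently
$|Y|\le C\max_j|Y_j|\langle\delta/r_j\rangle^{1/q_2}$ and, by \eqref{g1},
\[
g(|Y|)+\sum_jg(|Y_j|)\le C\sum_jg(|Y_j|)\,\langle\delta/r_j\rangle.
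\]
We use \eqref{gHj} and apply \eqref{dy1} with
$\psi(t)=\langle t\rangle E(t)\chi_{\{\langle t\rangle\ge\lambda\}}$. Since
$E(t)\le(1+t)^{-4}$, the series in \eqref{dy1} is at most $C/\lambda$. Thus
\begin{equation}\label{Y}
\BG\Big[g(|Y|)+\sum_jg(|Y_j|)\Big]\le C_\eta/\lambda.
\end{equation}

\step{4}{The error}
Write $\tilde v=X+X'$, where
\[
X=(v+\varphi)\chi_{\Om\setminus S}+\sum_jH_j\chi_{S_j},\qquad
X'=(v+\varphi)\chi_S+Y.
\]
The terms of $X$ have disjoint supports. Therefore
$R=g(\tilde v)-\Delta\tilde v$ equals
\[
\big[g(X+X')-g(X)\big]+\big[g(v+\varphi)-g(v)\big]\chi_{\Om\setminus S}
-g(v)\chi_S-\sum_jg(Y_j).
\]
By \eqref{gHj}, \eqref{Y} and Lemma~\ref{l:layer},
\[
\BG[g(|X|)]\le C_\eta,\qquad \BG[g(|X'|)]\le CT^2+C_\eta/\lambda.
\]
We estimate the first bracket by \eqref{g3}. The second is at most $C\eta$ in
$\Om\setminus S$, by \eqref{phi}. Thus, for every $\beta>0$,
\[
\BG[|R|]\le C\eta+\beta C_\eta+C_\beta\big(CT^2+C_\eta/\lambda\big)
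\quad\text{in }\Om.
\]
We choose first $\eta$, then $\beta$, then $\lambda$ and $T$, so that
$(P+1)\eta\le\ve/2$ and $\BG[|R|]\le\ve/2$. Finally we choose $\zeta$ so small
that \eqref{HM} gives $|H|\le\ve M(\delta)$. Let $v'$ be the solution with the
boundary values of $\tilde v$. The conclusion follows from \eqref{stab} and
\eqref{phi}.
\end{proof}

\subsection{The iteration}
We now show that the boundary values of a solution can follow any polygonal path
in $\CH$.

\begin{proposition}\label{p:path}
Let $v\in C(\overline\Om)$ be a solution, $\{h_n\}_{n\ge1}\subset\CH$ and
$\ve>0$. Then there exists a solution $u$ with $|u-v|\le\ve M(\delta)$ such that
\begin{equation}\label{path}
\lim_{t\to0}\ \sup_{\Om_t}\frac{|\BP_t[u]-h^t|}{M(\delta)}=0,
\end{equation}
where $h^t$ is a convex combination of $h_{n(t)}$ and $h_{n(t)+1}$, and
$n(t)\to\infty$ as $t\to0$.
\end{proposition}

\begin{proof}
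Put $\ve_n=2^{-n}\ve/6$ and $u_0=v$. Suppose that the solution
$u_n\in C(\overline\Om)$ has been constructed, and let $p_n=\BP[u_n|_{\bd}]$.
Choose $t_n>0$, with $t_n<t_{n-1}/2$ if $n\ge1$, so small that
\begin{equation}\label{tn}
|u_n-p_n|\le\ve_n\ \text{ on }\{\delta\le t_n\},\qquad
\sup|h_{n+1}-p_n|\le\ve_nM(t_n).
\end{equation}
We apply Proposition~\ref{p:step} to $u_n$, $h_{n+1}-p_n$, $\ve_n$ and $t_n$. It
gives a solution
\begin{equation}\label{un}
u_{n+1}=u_n+H_n+\theta_n(\delta)(h_{n+1}-p_n)+e_n
\end{equation}
with $H_n\in\CH$, $|H_n|\le\ve_nM(\delta)$, $|e_n|\le\ve_n$, $\theta_n(0)=1$ and
$\theta_n=0$ on $[t_n,\infty)$.

By \eqref{tn}, $|u_{n+1}-u_n|\le3\ve_nM(\delta)$. So $u_n$ converges locally
uniformly to a solution $u$, and $|u-v|\le\ve M(\delta)$. Restricting \eqref{un}
to $\bd$, we get $|p_{n+1}-h_{n+1}-H_n|\le\ve_n$ on $\bd$, and hence in $\Om$.
Therefore
\begin{equation}\label{pn}
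|p_{n+1}-h_{n+1}|\le2\ve_nM(\delta).
\end{equation}

Let $t_{n+1}<t\le t_n$ with $n\ge1$, and put $\theta=\theta_n(t)$. Since
$\theta_k(t)=0$ for $k>n$, on $\bd_t$ we have
\[
u=(1-\theta)p_n+\theta h_{n+1}+\sum_{k\ge n}H_k
+\Big(u_n-p_n+\sum_{k\ge n}e_k\Big).
\]
The first three terms are harmonic in $\Om$, and the last is bounded by $3\ve_n$.
Put $h^t=(1-\theta)h_n+\theta h_{n+1}$. By the maximum principle and \eqref{pn},
$|\BP_t[u]-h^t|\le9\ve_nM(\delta)$ in $\Om_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By A.4 there are $h_n\in\CH$ converging to $h$ locally uniformly. The solution
given by Proposition~\ref{p:path} has the weak trace $h$.
\end{proof}

\section{Distributions as boundary data}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
We take $x_0=0$ and
\[
M(t)=t^{-2/q}\big(\log(e/t)\big)^{-1/q}\ \text{ for }t\le1,\qquad
M(t)=1\ \text{ for }t\ge1.
\]
This function is nonincreasing and doubling, and $I(M)=\infty$. Put
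$\|f\|_M=\sup_B|\BP[f]|/M(\delta)$. Then
\begin{equation}\label{emb}
\|f\|_{s,p,k}\le C\|f\|_M\qquad\text{if }s>2/q,\text{ or if }s=2/q
\text{ and }k>q.
\end{equation}
Every $w\in\mathcal U$ is the limit, as $r\uparrow1$, of the solutions
$r^{2/(q-1)}w(r\,\cdot)$. So the solutions that are continuous in $\overline B$
are dense in $\mathcal U$. We also note that, for $r=1-t$,
\begin{equation}\label{dil}
\BP[u(r\,\cdot)](x)=\BP_t[u](rx),\qquad M(\delta(rx))\le M(\delta(x)).
\end{equation}

(i) Let $h=\BP[f]$. We apply Proposition~\ref{p:path} with
$h_n(x)=h((1-1/n)x)$ and with arbitrary $v$ and $\ve$. By \eqref{path} and
\eqref{dil},
\begin{equation}\label{conv}
\|u(r\,\cdot)-h^{1-r}(r\,\cdot)\|_M\to0\quad\text{as }r\to1.
\end{equation}
By \eqref{emb}, this difference tends to zero in $\mathcal D'$. The function
$h^{1-r}(r\,\cdot)$ is a convex combination of two functions $h(r'\,\cdot)$ with
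$r'\to1$, so it tends to $f$ in $\mathcal D'$. Since
$|u-v|\le\ve M(\delta)$, the solutions obtained in this way are dense.

(ii) If $f=0$ then $h^t=0$, and the second assertion follows from \eqref{conv}
and \eqref{emb}. In the cases of the first assertion, $B^{-s}_{p,k}$ embeds in
$B^{-2/q}_{q,q}$. Lemma~\ref{l:apriori}, \eqref{dil} and a change of scale give,
for $t=1-r$,
\[
\BG_t[|u|^q](0)\le2r^2\int_B\big|\BP[u(r\,\cdot)]\big|^q\rho\,dx
\le C\|u(r\,\cdot)\|_{2/q,q,q}^q.
\]
The right side is bounded, so $g(u)\in L^1_\rho(B)$. By \eqref{dil}, $u$ has the
weak trace $\BP[f]$. Uniqueness follows from Proposition~\ref{p:uniq}.

(iii) Let $\{h_i\}$ be a dense sequence in the space of harmonic functions in
$B$. Consider the set of those $u\in\mathcal U$ for which there exists $t<1/n$
such that $|\BP_t[u]-h_i|<1/n$ on $\{|x|\le1-1/n\}$. It is open, and it is dense
by Theorem~\ref{t:main}(ii). By Baire's theorem, the intersection of these sets
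over all $i$ and $n$ is a dense $G_\delta$.
\end{proof}

\section{The supercritical case}
Let $\sigma$, $F$ and $\CZ$ be as in Theorem~\ref{t:super}. We may assume that
$|Z|\le1$ for all $Z\in\CZ$. For a measure $\mu$ on $\overline\Om$, we denote its
total variation by $\|\mu\|$ and put
\[
\|\mu\|_{\CZ}=\sup_{Z\in\CZ}\Big|\int Z\,d\mu\Big|\le\|\mu\|.
\]
Since $\CZ$ is compact, weak$^*$ convergence of a bounded family implies
convergence in this seminorm. By \eqref{g1}, the measure $f\sigma$ is admissible
whenever $f$ is bounded. We use three properties of the solutions $u_{f\sigma}$.

First, $|u_{f\sigma}-u_{f'\sigma}|$ is subharmonic and is dominated by the sum of
$\BK[|f-f'|\sigma]$ and a potential. Hence
\begin{equation}\label{contr}
|u_{f\sigma}-u_{f'\sigma}|\le\BK[|f-f'|\sigma].
\end{equation}
Second, $u_{f\sigma}\,\omega_t\to f\sigma$ weak$^*$ as $t\to0$; see
\cite[Proposition 1.1]{MV} and, for arbitrary exhaustions, \cite[\S1.3]{AM}.
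Third, there is a largest solution $U_F\in C(\overline\Om\setminus F)$ vanishing
on $\bd\setminus F$ \cite[Lemma 1.8]{MV}. By \eqref{contr} and A.5,
$|u_{f\sigma}|\le U_F$.

\begin{lemma}\label{l:dirac}
Let $f$ be bounded, let $y\in F$ be removable and let $a\in\R$. Put
\[
f^k=f+a\,\chi_{B_{1/k}(y)}/\sigma(B_{1/k}(y)).
\]
As $k\to\infty$, $f^k\sigma\to f\sigma+a\delta_y$ weak$^*$, while
$u_{f^k\sigma}\to u_{f\sigma}$ locally uniformly in $\Om$. Moreover, for all $k$
and $t$,
\begin{equation}\label{tv}
\int_{\bd_t}|u_{f^k\sigma}-u_{f\sigma}|\,d\omega_t\le|a|.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear, and \eqref{tv} follows from \eqref{contr}. By
\eqref{contr}, the solutions $u_{f^k\sigma}$ are locally uniformly bounded. Let
$u'$ be the limit of a subsequence and put $w=|u'-u_{f\sigma}|$. Then
$w\le|a|K(\cdot,y)$, and $\Delta w\ge c\,g(w)$ by A.5 and \eqref{g4}. By
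\eqref{g1}, $\vartheta w$ is a subsolution for small $\vartheta>0$. So there is a
solution between $\vartheta w$ and $|a|K(\cdot,y)$. It vanishes on
$\bd\setminus\{y\}$, hence identically. Thus $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Put $f_0=f$ and $\ve_n=2^{-n-1}\ve$. We construct bounded functions $f_n$ and
write $u_n=u_{f_n\sigma}$.

\step{1}{The passage from $f_n$ to $f_{n+1}$}
Let a removable point $y_n\in F$ and a number $a_n$ be given. Choose
$t_n\in(0,\delta(x_0))$, with $t_n<t_{n-1}/2$ if $n\ge1$, such that
\begin{equation}\label{s1}
\|u_n\omega_t-f_n\sigma\|_{\CZ}\le\ve_n\quad\text{and}\quad
|a_n|\le\ve_n\Lambda(t)\qquad\forall t\le t_n.
\end{equation}
Let $f_{n+1}=(f_n)^k$ be given by Lemma~\ref{l:dirac} for $y_n$ and $a_n$, with
$k$ so large that
\begin{equation}\label{s2}
|u_{n+1}-u_n|\le\ve_n\quad\text{on }\{\delta\ge t_n\}.
\end{equation}
By increasing $k$ we can make
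$\gamma_n=\|f_{n+1}\sigma-f_n\sigma-a_n\delta_{y_n}\|_{\CZ}$ as small as we wish.

\step{2}{Choice of the atoms}
We claim that the $y_n$ and $a_n$ can be chosen so that
\begin{equation}\label{s3}
a_n\to0,\qquad\|f_n\sigma-\mu\|_{\CZ}\to0.
\end{equation}
We proceed in stages $j=1,2,\dots$, each consisting of finitely many passages.
Let $\mu_j$ be the measure $f_n\sigma$ at the beginning of stage $j$. By the
density assumption, there is a finite combination $\lambda_j$ of Dirac masses at
removable points of $F$ such that
$\|\mu-\mu_j-\lambda_j\|_{\CZ}\le2^{-j}$. Take an integer $J\ge1$ with
$\|\lambda_j\|/J\le2^{-j}$. Stage $j$ consists in adding the terms of
$\lambda_j/J$ one at a time, as in Step 1, and going through this list $J$ times.
We arrange that the $\gamma_n$ of this stage have sum at most $2^{-j}$.

Then $\|\mu-\mu_{j+1}\|_{\CZ}\le2^{1-j}$. During stage $j$ we have
$|a_n|\le2^{-j}$, and $f_n\sigma$ stays within $2^{1-j}$ of the segment joining
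$\mu_j$ to $\mu_j+\lambda_j$. For $j\ge2$, both ends of this segment are within
$2^{2-j}$ of $\mu$. This proves \eqref{s3}.

\step{3}{The limit}
By \eqref{s2}, $u_n$ converges locally uniformly to a solution $u$. Since
$|u|\le U_F$, it vanishes continuously on $\bd\setminus F$. For every $t$,
\[
\int_{\bd_t}|u_{n+1}-u_n|\,d\omega_t\le\ve_n\Lambda(t).
\]
Indeed, this follows from \eqref{s2} if $t\ge t_n$, and from \eqref{tv} and
\eqref{s1} if $t\le t_n$. Summing over $n$, we obtain the stated bound for $u-v$.
Finally, if $t_{n+1}<t\le t_n$, then \eqref{s2}, \eqref{tv} and \eqref{s1} give
\[
\|u\,\omega_t-\mu\|_{\CZ}\le\sum_{k>n}\ve_k+|a_n|+\ve_n
+\|f_n\sigma-\mu\|_{\CZ}.
\]
By \eqref{s3}, the right side tends to zero as $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sets}]
By \cite{MV1}, if $C_{2/q,q'}(F)=0$ then the only solution in
$C(\overline\Om\setminus F)$ that vanishes on $\bd\setminus F$ is zero, while if
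$C_{2/q,q'}(F)>0$ then $F$ carries a nonzero admissible measure $\sigma\ge0$. The
first statement shows that (b) implies (a).

Assume (a). Every boundary point is removable \cite{GV}. We apply
Theorem~\ref{t:super} on the support of $\sigma$, with $v=u_\sigma>0$, $\mu=0$
and
\[
\CZ=\big\{Z:\ |Z|\le1,\ |Z(x)-Z(x')|\le1/\log(e+|x-x'|^{-1})\big\}.
\]
Every H\"older continuous function is a multiple of an element of $\CZ$. Since
$|u-v|$ is subharmonic, $|u-v|(x_0)\le\ve\Lambda(t)$ for every $t$. So $u\ne0$ if
$\ve$ is small.
\end{proof}

\Remark The condition $\Lambda\to\infty$ in Theorem~\ref{t:super} cannot be
dropped. Suppose that $\int|u|\,d\omega_t$ is bounded. Then $|u|$ has a harmonic
majorant, and the inequality $\Delta|u|\ge g(|u|)$ gives
$g(u)\in L^1_\rho(\Om)$. So $u$ has a measure as boundary data in the sense of
\cite{MV}. This measure is determined by the limits \eqref{dyn} for smooth $Z$,
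and it determines $u$ by Proposition~\ref{p:uniq}.

\end{document}
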